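\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\I{{\rm i}}
\def\e{{\rm e}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Schauder bases of root functions]
{Schauder bases of root functions of\\ an indefinite Sturm-Liouville problem}
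\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 34L10; Secondary 34B09, 34B24, 46B15, 47B50}

\keywords{indefinite Sturm-Liouville problem, Schauder basis, Riesz basis, basis with parentheses, conditional basis}

\begin{abstract}
We study the root functions of the regular problem $-f''+qf=\lambda rf$ with arbitrary self-adjoint boundary conditions. If the weight $r$ has finitely many turning points, we show that every normalized Schauder basis of root functions, in whatever order, is a Riesz basis, and we characterize the existence of such a basis by a local condition on $r$. No symmetry of $r$ is assumed. If the condition fails at only one place, we also determine when there is a basis with parentheses. Finally, we construct a bounded weight with infinitely many turning points whose eigenfunctions form a conditional Schauder basis.
\end{abstract}

\maketitle

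\section{Introduction}

Let $[a,b]$ be a compact interval and let $q,r\in L^1[a,b]$ be real. Except in Section~\ref{sec:inf}, we suppose that points $x_1<\dots<x_n$, $n\ge1$, cut $(a,b)$ into intervals on which $r$ is alternately positive a.e. and negative a.e. These are the turning points of $r$. Our subject is the eigenvalue problem
\begin{equation}\label{eq:sp}
-f''+qf=\lambda rf\quad\text{on}\quad[a,b],\qquad
\mathsf C\begin{pmatrix}f'(a)\\-f'(b)\end{pmatrix}
=\mathsf D\begin{pmatrix}f(a)\\f(b)\end{pmatrix},
\end{equation}
where $\mathsf C,\mathsf D\in\dC^{2\times2}$, $\rank(\mathsf C|\mathsf D)=2$ and $\mathsf C\mathsf D^*=\mathsf D\mathsf C^*$. The boundary conditions will be called \emph{coupled} if they can be written as
\begin{equation}\label{eq:coupled}
f(b)=cf(a),\qquad f'(a)=\overline cf'(b)+df(a),\qquad c\in\dC\setminus\{0\},\ d\in\dR.
\end{equation}
The root functions of \eqref{eq:sp} are complete in $\cH=L^2_{|r|}[a,b]$, see \cite{CL}. One speaks of the \emph{Riesz basis property} if a Riesz basis of $\cH$ can be chosen among them.

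For power-like weights this property goes back to Beals \cite{B} and to \'Curgus and Langer \cite{CL}. Volkmer \cite{V} showed that it can fail. For odd weights with one turning point and Dirichlet conditions, Parfenov \cite{P} proved that it holds exactly when $\int_0^x|r|$ is positively increasing. Pyatkov \cite{Py} obtained a localization principle for several turning points. \'Curgus, Fleige and Kostenko \cite[Theorem~4.10]{CFK} gave a criterion for all self-adjoint boundary conditions when $r$ is locally odd-dominated at the turning points and locally odd at the boundary. For one turning point and weights without symmetry, a necessary condition in terms of Weyl functions was found by Karabash and Kostenko \cite{KK} and studied further in \cite{K}. \'Curgus, Derkach and Trunk \cite{CDT} proved its sufficiency for equations without potential. They also expressed it through $r$ when both one-sided primitives of $|r|$ vary slowly.

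All these results concern unconditional convergence. When the Riesz basis property fails, they do not say whether the expansion in root functions still converges in a suitable order, or after a suitable grouping of its terms. These are the questions treated here.

By a \emph{junction} we mean a turning point $x_k$, to which we attach the functions
\begin{equation}\label{eq:I}
I_1(x)=\int_{x_k}^{x_k+x}|r|\,dt,\qquad I_2(x)=\int_{x_k-x}^{x_k}|r|\,dt .
\end{equation}
If $n$ is odd and the boundary conditions are coupled, then the boundary counts as one more junction, with
\begin{equation}\label{eq:Ib}
I_1(x)=\int_a^{a+x}|r|\,dt,\qquad I_2(x)=|c|^2\int_{b-|c|^2x}^{b}|r|\,dt .
\end{equation}
For each junction, $t\in(0,1)$ and small $x>0$ put
\[
\Theta(t,x)=\frac{\min\{I_1(tx),I_2(tx)\}}{\max\{I_1(x),I_2(x)\}}\in(0,1).
\]

Our main result, Theorem~\ref{thm:main}, is the following dichotomy. If at each junction $\limsup_{x\to0}\Theta(t,x)<1$ for some $t$, then the Riesz basis property holds. Otherwise no choice and no ordering of root functions gives even a Schauder basis. This contains \cite[Theorem~4.10]{CFK} and removes its symmetry assumptions. The part about Riesz bases is close to \cite{CDT}, and the principal new point is the passage from Schauder bases to Riesz bases. The obstruction cannot be seen from individual eigenfunctions: in Example~\ref{ex:log} there is no basis, although the norms of the eigenprojections tend to $1$.

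In Section~\ref{sec:par} we assume that the above condition fails at no more than one junction. Theorem~\ref{thm:par} shows that replacing $\limsup$ by $\liminf$ then gives the criterion for a basis with parentheses. For two or more such junctions we obtain only a sufficient condition (Lemma~\ref{lem:block}). In Section~\ref{sec:inf} we show that the dichotomy needs a finite number of turning points. Theorem~\ref{thm:cond} provides a bounded weight, with turning points accumulating only at an endpoint, whose eigenfunctions form a conditional basis. The construction is modeled on Babenko's example \cite{Ba}.

\section{A reduction of the problem to local Weyl functions}

\subsection{The operator and its form}\label{ss:op}
Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and the norm of $\cH$. Put $Jf=\sgn(r)f$ and $[f,g]=(Jf,g)$. With $f^-=\frac12(f-Jf)$ we have
\begin{equation}\label{eq:minus}
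\|f\|^2=[f,f]+2\|f^-\|^2 .
\end{equation}
A family $(b_k)$ in a Hilbert space has \emph{Bessel bound} $B$ if $\|\sum\alpha_kb_k\|^2\le B^2\sum|\alpha_k|^2$ for all finite sums. The sign $\lesssim$ denotes an inequality up to a constant factor.

Let $L$ be the operator of problem \eqref{eq:sp} in $\cH$ and $R(z)=(L-z)^{-1}$. Then $Lf=h$ means that $f\in V$ and $\gt(f,g)=[h,g]$ for all $g\in V$. Here $\gt(f,g)$ is the sum of $\int_a^b(f'\overline{g'}+qf\overline g)\,dx$ and a Hermitian form in the values of $f,g$ at $a,b$. In the case \eqref{eq:coupled} the form domain is $V=\{f\in H^1[a,b]:f(b)=cf(a)\}$. Otherwise $V$ is $H^1[a,b]$ with Dirichlet conditions at none, one or both of the endpoints, see \cite[Section~2]{CFK}. We write $\gt[f]=\gt(f,f)$.

We use the following facts from \cite{CL}. The operator $L$ is self-adjoint with respect to $[\cdot,\cdot]$, its spectrum is discrete, and its root functions are complete. There is $\Lambda_0$ such that each eigenvalue with $|\lambda|>\Lambda_0$ is real and semisimple, and $\lambda[\cdot,\cdot]$ is positive definite on its eigenspace.

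Let $\cH_0$ be the finite-dimensional sum of the other root subspaces and let $\cH_1$ be its $[\cdot,\cdot]$-orthogonal complement. Then $\cH=\cH_0\dotplus\cH_1$, and $\cH_1$ is the closed span of eigenfunctions $f_k$ with
\[
Lf_k=\lambda_kf_k,\qquad [f_k,f_l]=\epsilon_k\delta_{kl},\qquad\epsilon_k=\sgn\lambda_k .
\]
Applying a resolvent, we see that the $f_k$ are also complete in $V\cap\cH_1$. As $\gt(f,f_k)=\lambda_k[f,f_k]$, the form $\gt$ is positive definite there. It is a compact perturbation of the $H^1$ inner product and hence equivalent to it on $V\cap\cH_1$. Thus $(|\lambda_k|^{-1/2}f_k)$ is an orthonormal basis of the Hilbert space $(V\cap\cH_1,\gt)$.

For $y>\Lambda_0$ let $E_y$ denote the Riesz projection for any set $\Omega$ of eigenvalues which contains those with $|\lambda|<y$ and none with $|\lambda|>y$.

\begin{lemma}\label{lem:E}
For $f\in\cH_1$ and $y>\Lambda_0$,
\begin{equation}\label{eq:E}
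\sum_k\frac{|\lambda_k|\,|[f,f_k]|^2}{\lambda_k^2+y^2}=\re[R(\I y)f,f],\qquad
|[E_yf,f]|\le2y\,|[R(\I y)f,f]|.
\end{equation}
Consequently, $\|E_y\|\lesssim1+y\|R(\I y)\|$.
\end{lemma}

\begin{proof}
The expansion of $R(\I y)f$ in $V$ gives
\[
[R(\I y)f,f]=\sum_k\frac{|\lambda_k|+\I\epsilon_ky}{\lambda_k^2+y^2}\,|[f,f_k]|^2 .
\]
This implies \eqref{eq:E}, since $\bigl|1_\Omega(\lambda_k)-\frac{y^2}{\lambda_k^2+y^2}\bigr|\le\frac{y|\lambda_k|}{\lambda_k^2+y^2}$. The last claim follows because $JE_y$ is self-adjoint in $\cH$ and $E_y$ is the identity on $\cH_0$.
\end{proof}

\subsection{A decomposition of the interval}
We use a version of the coupling method, cf.~\cite{KK,CDT}. Cut $[a,b]$ into finitely many intervals $\Delta$ such that $r$ has one sign on $\Delta$, $|\Delta|\int_\Delta|q|\le\frac12$, and at most one endpoint of $\Delta$ lies in $\{a,x_1,\dots,x_n,b\}$. Put $\gt_\Delta(f,g)=\int_\Delta(f'\overline{g'}+qf\overline g)\,dx$. If $f$ vanishes at an endpoint of $\Delta$, then
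\begin{equation}\label{eq:loc}
\tfrac12\textstyle\int_\Delta|f'|^2\le\gt_\Delta[f]\le\tfrac32\int_\Delta|f'|^2 .
\end{equation}

An \emph{end} $e$ is one of the intervals, $\Delta_e$, together with one of its endpoints, $x_e$. We discard the ends at which all functions of $V$ vanish, and we let $s_e=\pm1$ be the sign of $r$ on $\Delta_e$. The ends are grouped into \emph{vertices}. Two ends at the same interior point form a vertex, and so do the ends at $a$ and $b$ in the case \eqref{eq:coupled}. Any other end is a vertex by itself. The junctions are exactly the vertices with two ends of opposite signs. Let $c_e=c$ for the end at $b$ in the case \eqref{eq:coupled}, and $c_e=1$ otherwise. For $f\in V$ and a vertex $v$, the number $f(v):=f(x_e)/c_e$ does not depend on $e\in v$.

For $\re z\ge0$ let $u_e(z)$ be the solution of $-u''+qu+z|r|u=0$ on $\Delta=\Delta_e$ which equals $c_e$ at $x_e$ and $0$ at the other endpoint. We extend it by zero. The function
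\begin{equation}\label{eq:Mdef}
M_e(z)=\gt_\Delta(u_e(z),\chi)+z(u_e(z),\chi)
\end{equation}
is the same for all $\chi\in H^1(\Delta)$ with the boundary values of $u_e(z)$.

Let $T>0$ be the Dirichlet realization of $|r|^{-1}(-d^2/dx^2+q)$ in $L^2_{|r|}(\Delta)$, and let $\nu_e$ be the spectral measure of $u_e(0)$ with respect to $T$. This measure is finite and discrete, and $\int s\,d\nu_e(s)=\infty$ because $u_e(0)\notin H^1_0(\Delta)$. From $u_e(z)=T(T+z)^{-1}u_e(0)$ we get, for $y>0$,
\begin{gather}
M_e(z)=M_e(0)+\int\frac{sz\,d\nu_e(s)}{s+z},\qquad
m_e(y):=\|u_e(y)\|^2=\int\frac{s^2\,d\nu_e(s)}{(s+y)^2},\label{eq:M}\\
\re M_e(\I y)=\gt_\Delta[u_e(\I y)]=M_e(0)+\int\frac{sy^2\,d\nu_e(s)}{s^2+y^2},\label{eq:ReM}\\
\im M_e(\I y)=y\|u_e(\I y)\|^2=\int\frac{s^2y\,d\nu_e(s)}{s^2+y^2}.\label{eq:ImM}
\end{gather}
Here $M_e(0)>0$. As $y\to\infty$, we have $\re M_e(\I y)\to\infty$ and $M_e(\I y)=O(y)$, while $m_e$ decreases continuously to $0$. Since $s/(s+y)$ is positive and monotone in $y$,
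\begin{equation}\label{eq:close}
\|u_e(\lambda)-u_e(\mu)\|^2\le|m_e(\lambda)-m_e(\mu)|,\qquad\lambda,\mu>0 .
\end{equation}

Let $e'$ be the other end of $\Delta_e$, if it was not discarded. Define $N_e(z)$ by the right-hand side of \eqref{eq:Mdef} with $\chi=u_{e'}(0)$.

\begin{lemma}\label{lem:N}
The function $N_e$ is bounded for $\re z\ge0$. For all large $\lambda>0$ and all scalars $\alpha_e$,
\begin{equation}\label{eq:orth}
\textstyle\sum_e\|\alpha_eu_e(\lambda)\|^2\le2\,\bigl\|\sum_e\alpha_eu_e(\lambda)\bigr\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(z)$ be the value at the right endpoint of $\Delta_e$ of the solution with $u=0$, $u'=1$ at the left one. Integration by parts gives $N_e=-c_e\overline{c_{e'}}/\varphi$. The function $\varphi$ is entire of order at most $1/2$, so $\varphi(z)=\varphi(0)\prod_j(1+z/\tau_j)$, where the $\tau_j>0$ are the eigenvalues of $T$. Hence $N_e$ is bounded and
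\[
(u_e(\lambda),u_{e'}(\lambda))=N_e'(\lambda)=O(\lambda^{-3}).
\]
On the other hand, $\|u_e(\lambda)\|\gtrsim1/\lambda$ by \eqref{eq:M}. So the angles between the different $u_e(\lambda)$ tend to $\pi/2$.
\end{proof}

\subsection{The resolvent on the imaginary axis}
For a vertex $v$ put
\begin{gather*}
S_v(z)=\sum_{e\in v}M_e(z),\qquad D_v(\I y)=\sum_{e\in v}M_e(-s_e\I y),\qquad
\kappa_v(y)=\frac{|S_v(\I y)|}{|D_v(\I y)|},\\
\sigma_v=\sum_k|f_k(v)|^2\delta_{|\lambda_k|},\qquad
\Phi_v(y)=\int\frac{\lambda\,d\sigma_v(\lambda)}{\lambda^2+y^2}.
\end{gather*}
Note that $\re D_v(\I y)=\re S_v(\I y)$ and $\kappa_v\ge1$. If $v$ is not a junction, then $\kappa_v\equiv1$.

\begin{proposition}\label{prop:res}
As $y\to\infty$,
\begin{equation}\label{eq:res}
y\|R(\I y)\|=(1+o(1))\max_v\kappa_v(y)+O(1).
\end{equation}
Moreover, for all $y\ge0$,
\begin{equation}\label{eq:Phi}
\kappa_v(y)^2\re\frac1{S_v(\I y)}\lesssim\Phi_v(y)\lesssim\kappa_v(y)^2\re\frac1{S_v(\I y)}\le\frac1{\re S_v(\I y)} .
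\end{equation}
\end{proposition}

\begin{proof}
Let $z=\I y$, $\gt_z=\gt-z[\cdot,\cdot]$ and $\gamma_v(z)=\sum_{e\in v}u_e(-s_ez)\in V$. For $\psi\in V$ we have $\gt_z(\gamma_v(z),\psi)=\sum_w\cM_{wv}\overline{\psi(w)}$, where $\cM=\diag(D_v)+O(1)$ by Lemma~\ref{lem:N}. Since $|D_v|\to\infty$, a Neumann series and the Schur complement formula give
\begin{equation}\label{eq:Minv}
|(\cM^{-1})_{vw}|=\frac{\delta_{vw}+o(1)}{|D_vD_w|^{1/2}},\qquad
(\cM^{-1})_{vv}=\frac1{D_v+O(1)} .
\end{equation}
Let $R_0(z)$ be the resolvent of the problem with Dirichlet conditions on every $\Delta$. That problem is self-adjoint in $\cH$, so $y\|R_0(z)\|\le1$. For $f=R(z)h$ we have $f=R_0(z)h+\sum_vf(v)\gamma_v(z)$. Testing with $\gamma_w(\overline z)$ yields
\[
R(z)=R_0(z)+\sum_{v,w}(\cM^{-1})_{vw}\,[\,\cdot\,,\gamma_w(\overline z)]\,\gamma_v(z).
\]
By \eqref{eq:ImM}, $y\|\gamma_v(\pm z)\|^2=\im S_v$, which lies between $|S_v|-|D_v|$ and $|S_v|$. The functions $\gamma_v$ of different junctions live on disjoint sets. Together with \eqref{eq:Minv} this gives \eqref{eq:res}.

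The function $g=\sum_w(\cM^{-1})_{wv}\gamma_w(z)$ satisfies $\gt_z(g,\psi)=\overline{\psi(v)}$ for $\psi\in V$. Expanding it in $V$ we find
\[
(\cM^{-1})_{vv}=g(v)=\rho(z)+\sum_k\frac{\epsilon_k|f_k(v)|^2}{\lambda_k-z}.
\]
The contribution of $\cH_0$ is $\rho(z)=\omega^*(A_0-zJ_0)^{-1}\omega$, where $\omega$ is a fixed vector and $A_0,J_0$ are the Hermitian matrices of $\gt$ and $[\cdot,\cdot]$ on $\cH_0$. As $J_0$ is invertible, $\re\rho(\I y)=O(y^{-2})$. By \eqref{eq:Minv},
\[
\re g(v)\sim\frac{\re S_v}{|D_v|^2}=\kappa_v^2\re\frac1{S_v},
\]
and $y^2$ times this quantity tends to infinity. Hence $\Phi_v\sim\kappa_v^2\re(1/S_v)$. Both sides are continuous and positive on $[0,\infty)$, so \eqref{eq:Phi} follows.
\end{proof}

\section{A finite number of turning points and Schauder bases}

\subsection{Regular and flat junctions}

\begin{definition}
A junction is \emph{regular} if $\limsup_{x\to0}\Theta(t,x)<1$ for some $t\in(0,1)$, and \emph{singular} otherwise. It is \emph{flat} if $\lim_{x\to0}\Theta(t,x)=1$ for all $t\in(0,1)$.
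\end{definition}

Thus a junction is flat if and only if $I_1\sim I_2$ and these functions vary slowly at $0$. Given a junction $v$, we label its ends $1,2$ in accordance with \eqref{eq:I}, \eqref{eq:Ib}. For large $y$ we define $x(y)$ by
\[
y\,x(y)\,I_1(x(y))=1 .
\]
Then $x(y)$ decreases continuously to $0$. The next lemma rests on the rescaling familiar from asymptotics of Weyl functions, cf.~\cite{Bz,K,CDT}.

\begin{lemma}\label{lem:scale}
Let $y\to\infty$ along a sequence and $x=x(y)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa_v(y)\to\infty$;
\item[(ii)] $I_e(tx)/I_1(x)\to1$ for $e=1,2$ and all $t>0$;
\item[(iii)] $xM_e(\I y)\to\I$ for $e=1,2$.
\end{enumerate}
Hence $v$ is regular if and only if $\kappa_v$ is bounded, and flat if and only if $\kappa_v(y)\to\infty$ as $y\to\infty$.
\end{lemma}

\begin{proof}
On $\Delta_e$ use the variable $\xi$, equal to $|c_e|^{-2}$ times the distance from $x_e$, and divide all functions by $c_e$. This preserves the Dirichlet integral and turns $\|u\|^2$ into $\int|u|^2dI_e(\xi)$. Let $u=u_e(\I y)$, so that now $u(0)=1$, and let $\chi_\ell(\xi)=\max\{1-\xi/\ell,0\}$. By \eqref{eq:loc}, \eqref{eq:Mdef} and \eqref{eq:ReM},
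\begin{equation}\label{eq:tent}
|M_e(\I y)-\I y(u,\chi_\ell)|^2\le\frac{2\re M_e(\I y)}{\ell},\qquad
|u(\xi)-1|^2\le2\xi\re M_e(\I y).
\end{equation}

Assume (i) and put $x'=1/\im M_1(\I y)$. Since $|D_v|=|M_1+\overline{M_2}|$, we have $x'M_e(\I y)\to\I$ for both ends, and $x'\to0$. By \eqref{eq:tent}, $u\to1$ uniformly on $[0,tx']$ and $yx'(u,\chi_{tx'})\to1$. Hence $\liminf yx'I_e(tx')\ge1$. From $yx'\|u\|^2\to1$ we get $\limsup yx'I_e(tx')\le1$. So $yx'I_e(tx')\to1$ for all $t>0$. By monotonicity $x/x'\to1$, and (ii) follows.

Assume (ii). The Cauchy--Schwarz inequality in \eqref{eq:Mdef}, with \eqref{eq:ReM} and \eqref{eq:ImM}, gives $|M_e(\I y)|\le\sqrt2\,(\gt_\Delta[\chi_x]+y\|\chi_x\|^2)\lesssim1/x$. Thus $|u(\xi)-1|^2\lesssim\xi/x$, and (ii) yields $yx(u,\chi_{tx})\to1$. Now \eqref{eq:tent} shows $\limsup|xM_e(\I y)-\I|^2\lesssim1/t$ for every $t$, which is (iii). Clearly (iii) implies (i).

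If (ii) holds along some sequence, then $v$ is singular. If $v$ is singular, choose $\xi_m\to0$ with $\Theta(m^{-2},\xi_m)\to1$; then (ii) holds along $x=\xi_m/m$. Finally, $v$ is flat exactly when (ii) holds along every sequence.
\end{proof}

\subsection{Some consequences of Muckenhoupt's theorem}
We need the discrete form of the weighted Hardy inequality.

\begin{theorem}[Muckenhoupt \cite{M}]\label{thm:M}
For locally finite discrete measures $\sigma,\nu$ on $(0,\infty)$,
\[
\int\Bigl(\int_{(0,s]}|g|\,d\sigma\Bigr)^2d\nu(s)\le4\sup_{y>0}\bigl\{\sigma((0,y])\,\nu([y,\infty))\bigr\}\int|g|^2d\sigma .
\]
The same holds with the order of $(0,\infty)$ reversed.
\end{theorem}

Let $\cE$ be the set of ends with $s_e=-1$. Consider eigenfunctions $g_k$ with eigenvalues $\mu_k>\Lambda_0$ and $[g_k,g_l]=\delta_{kl}$. Then
\begin{equation}\label{eq:h}
g_k^-=\sum_{e\in\cE}h^e_k,\qquad\text{where}\quad h_k^e=g_k(v)\,u_e(\mu_k)\quad\text{for } e\in v .
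\end{equation}
Statements about negative eigenvalues will always follow by replacing $r$ with $-r$.

\begin{lemma}\label{lem:hardy}
Let $e\in\cE$ belong to the vertex $v$. If
\begin{equation}\label{eq:B}
m_e(y)\sum_{\mu_k\le y}|g_k(v)|^2\le B\qquad\text{for all }y>0,
\end{equation}
then $(h_k^e)$ has a Bessel bound depending only on $B$ and on problem \eqref{eq:sp}. If $\kappa_v$ is bounded, then \eqref{eq:B} holds with $B$ independent of $(g_k)$.
\end{lemma}

\begin{proof}
Put $\sigma=\sum|g_k(v)|^2\delta_{\mu_k}$. Bessel's inequality in each eigenspace gives $\sigma\le\sigma_v$. We have
\[
\Bigl\|\sum\alpha_kh_k^e\Bigr\|^2=\int\Bigl|\sum\alpha_kg_k(v)\frac s{s+\mu_k}\Bigr|^2d\nu_e(s).
\]
Bound the fraction by $1$ if $\mu_k\le s$ and by $s/\mu_k$ otherwise. Theorem~\ref{thm:M} applies to the first part since $\nu_e([y,\infty))\le4m_e(y)$. Its reversed form applies to the second part since, by \eqref{eq:ReM} and \eqref{eq:Phi},
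\[
\int_{[y,\infty)}\frac{d\sigma(\lambda)}{\lambda^2}\int_{(0,y]}s^2d\nu_e(s)\le\frac{2\Phi_v(y)}y\cdot2y\re M_e(\I y)\lesssim1 .
\]

Now let $\kappa_v$ be bounded. On the arc $z=y\e^{\I\theta}$, $0\le\theta\le\pi/2$, the number $sz/(s+z)$ lies in the first quadrant and has modulus at least $sy/(s+y)$. So $|S_v(z)|\ge S_v(y)/\sqrt2$ there. By \eqref{eq:Phi} and Cauchy's theorem for the quarter disc,
\[
\frac\pi4\,\sigma_v((0,y])\le\int_0^y\Phi_v(\tau)\,d\tau\lesssim\im\int_0^{\I y}\frac{dz}{S_v(z)}=\im\int_{\rm arc}\frac{dz}{S_v(z)}\lesssim\frac y{S_v(y)} .
\]
It remains to note that $y\,m_e(y)\le S_v(y)$ by \eqref{eq:M}.
\end{proof}

\subsection{The basis property for the general eigenvalue problem}
Roughly speaking, the next lemma says that the members of a basis cannot have much mass in one common direction.

\begin{lemma}\label{lem:dir}
Let $g_k=h_k+b_k$, $k=1,\dots,N$, be vectors in a Hilbert space, and let $K\ge1$. Assume that
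\[
\Bigl\|\sum_{k\le m}\alpha_kg_k\Bigr\|\le K\Bigl\|\sum_{k\le N}\alpha_kg_k\Bigr\|
\]
for all $m\le N$ and all $\alpha_k$, that $\|g_k\|\le B$, and that $(b_k)$ has Bessel bound $B$. If there is a unit vector $\omega$ with $\bigl\|h_k-\|h_k\|\omega\bigr\|\le\|h_k\|/(6K)$ for all $k$, then $\sum\|h_k\|^2\le108K^2B^2$.
\end{lemma}

\begin{proof}
Suppose that $A=\sum\|h_k\|^2>108K^2B^2$. Since $\|h_k\|^2\le4B^2<A/3$, the indices split into an initial segment $Z_1$ and its complement $Z_2$ with $A_i=\sum_{Z_i}\|h_k\|^2\ge A/3$. The vectors $F_i=A_i^{-1}\sum_{Z_i}\|h_k\|g_k$ satisfy
\[
\|F_i-\omega\|\le\frac1{6K}+\frac B{\sqrt{A_i}}<\frac1{3K}.
\]
Hence $\frac23<\|F_1\|\le K\|F_1-F_2\|<\frac23$, which is absurd.
\end{proof}

By \eqref{eq:close}, the direction of $u_e(\lambda)$ is almost constant as long as $m_e(\lambda)$ is. The ranges of $\lambda$ on which this happens may be very different for different ends. We deal with this by an induction over the ends.

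\begin{proposition}\label{prop:key}
If $\cH$ has a Schauder basis of root functions, then $(f_k)$ has a finite Bessel bound.
\end{proposition}

\begin{proof}
Let $(g_k)$ be such a basis, with partial sum operators bounded by $K$. Each root subspace is spanned by the $g_k$ which it contains. So the Riesz projection $E$ of an eigenvalue with $|\lambda|>\Lambda_0$ is a sum of at most two coordinate projections, and $\|E\|\le4K$. For $g\in\ran E$ the Cauchy--Schwarz inequality in $\ran E$ gives $\|g\|^4=|[g,EJg]|^2\le|[g,g]|\,|[EJg,Jg]|$. Thus
\begin{equation}\label{eq:um}
|[g,g]|\le\|g\|^2\le4K|[g,g]| .
\end{equation}
Normalize the $g_k\in\cH_1$ by $|[g_k,g_k]|=1$. Coordinate projections have norm at most $2K$. Hence, by \eqref{eq:um}, the transition matrices between the $f_k$ and the $g_k$ within the eigenspaces are uniformly bounded in both directions. It therefore suffices to find a Bessel bound for $(g_k)$.

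After omitting finitely many terms, we can split $(g_k)$ into at most four subsequences, each with distinct eigenvalues of one sign. We may consider just one of them, again called $(g_k)$, with eigenvalues $\mu_k>\Lambda_0$ so large that \eqref{eq:orth} holds. Then $[g_k,g_l]=\delta_{kl}$. Let $(\mathbf e_k)$ be the standard basis of $\ell^2$. By \eqref{eq:minus}, the map
\[
g_k\mapsto\widetilde g_k=(\mathbf e_k,\sqrt2\,g_k^-)\in\ell^2\oplus\cH
\]
extends to an isometry of the linear span.

Put $\eta=(24K)^{-1}(2|\cE|)^{-1/2}$. Call $e\in\cE$ \emph{frozen} on an interval $Y\subset(0,\infty)$ if $\sup_Ym_e\le(1+\eta^2)\inf_Ym_e$. We claim that for $p=0,\dots,|\cE|$ there is a constant $C_p$ with the following property. If $Y$ is a bounded interval on which at most $p$ ends of $\cE$ are not frozen, then
\begin{enumerate}
\item[(a)] $(h_k^e)_{\mu_k\in Y}$ has Bessel bound $C_p$ for every $e\in\cE$;
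\item[(b)] $\sum_{\mu_k\in Y}\|h^e_k\|^2\le C_p$ for every frozen $e$.
\end{enumerate}
The case $p=|\cE|$ proves the proposition, by \eqref{eq:minus} and \eqref{eq:h}. We argue by induction on $p$. All constants below are independent of $Y$.

First let $e$ be an end which is not frozen on $Y$; there is none if $p=0$. On each of the intervals
\[
Y_i=\{\lambda\in Y:(1+\eta^2)^i\le m_e(\lambda)<(1+\eta^2)^{i+1}\},\qquad i\in\mathbb Z,
\]
the end $e$ is frozen, and at most $p-1$ ends are not. Let $e\in v$. By (b) for $p-1$,
\[
\sum_{\mu_k\in Y_i}|g_k(v)|^2\le C_{p-1}(1+\eta^2)^{-i}.
\]
Summing over the $i$ with $(1+\eta^2)^{i+1}>m_e(y)$, we get \eqref{eq:B} for $(g_k)_{\mu_k\in Y}$ with $B=C_{p-1}(1+\eta^2)^2\eta^{-2}$. Lemma~\ref{lem:hardy} gives (a) for this $e$.

Next let $h_k$ be the sum of the $h_k^e$ over the frozen ends, and write $\widetilde g_k=(0,\sqrt2h_k)+b_k$. By the previous step, $(b_k)_{\mu_k\in Y}$ has a uniform Bessel bound. Fix $\mu\in Y$ and let $X$ be the span of the $u_e(\mu)$, $e\in\cE$. By \eqref{eq:close} and \eqref{eq:orth}, for $\mu_k\in Y$,
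\[
\operatorname{dist}(h_k,X)\le\eta\sum_{e\ \rm frozen}\|h_k^e\|\le\frac{\|h_k\|}{24K}.
\]
So $h_k/\|h_k\|$ lies within $1/(12K)$ of the unit sphere of $X$ whenever $h_k\ne0$. This sphere has a $1/(12K)$-net whose size is bounded in terms of $K$ and $|\cE|$. Sort the indices into classes according to a nearest point of the net, keeping their order. In view of \eqref{eq:um}, Lemma~\ref{lem:dir} applies to the $\widetilde g_k$ of each class. Thus $\sum_{\mu_k\in Y}\|h_k\|^2$ is uniformly bounded. By \eqref{eq:orth} this gives (b), and (b) implies (a) for the frozen ends after enlarging $C_p$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $q,r\in L^1[a,b]$ be real, let $r$ have finitely many turning points, and let the boundary conditions in \eqref{eq:sp} be self-adjoint. The following are equivalent:
\begin{enumerate}
\item[(i)] some sequence of root functions is a Schauder basis of $L^2_{|r|}[a,b]$;
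\item[(ii)] problem \eqref{eq:sp} has the Riesz basis property;
\item[(iii)] $\|R(\I y)\|=O(1/y)$ as $y\to\infty$;
\item[(iv)] every junction is regular.
\end{enumerate}
Moreover, every normalized Schauder basis of root functions is a Riesz basis.
\end{theorem}

\begin{proof}
Suppose that $(f_k)$ has a finite Bessel bound. Then so has the biorthogonal family $(\epsilon_kJf_k)$, and hence $(f_k)$ is a Riesz basis of $\cH_1$. This gives (i), (ii) and (iii).

Conversely, (ii) implies (i), and (i) implies the Bessel bound by Proposition~\ref{prop:key}. Statements (iii) and (iv) are equivalent by \eqref{eq:res} and Lemma~\ref{lem:scale}. If they hold, then all $\kappa_v$ are bounded. Lemma~\ref{lem:hardy}, \eqref{eq:minus} and \eqref{eq:h} then give a Bessel bound for the $f_k$ with $\lambda_k>0$, and likewise for those with $\lambda_k<0$. The last assertion follows from the remark on transition matrices after \eqref{eq:um}.
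\end{proof}

\begin{remark}
If $r$ is locally odd-dominated at a turning point, then $I_1\sim I_2$. In that case regularity means that $\limsup_{x\to0}I_1(tx)/I_1(x)<1$ for some $t$, that is, $I_1$ is positively increasing. If $r$ is locally odd at the boundary, then $I_2(x)=|c|^2I_1(|c|^2x)$ in \eqref{eq:Ib}. So $\Theta\le\min\{|c|^2,|c|^{-2}\}$, and this junction is regular unless $|c|=1$, when $I_1=I_2$. Thus (ii)$\Leftrightarrow$(iv) contains \cite[Theorem~4.10]{CFK}. For one turning point and $q=0$, the equivalence of (ii) with the boundedness of $\kappa_v$ is due to \cite{KK,CDT}.
\end{remark}

\begin{corollary}
If some junction is singular and $1\le p<\infty$, then the $f_k$ together with a basis of $\cH_0$ do not form a Schauder basis of $L^p_{|r|}[a,b]$ in any order.
\end{corollary}

\begin{proof}
Suppose they do. All but finitely many partial sum operators are symmetric with respect to $[\cdot,\cdot]$, so they have the same norm in $L^p_{|r|}$ as in its dual. By the Riesz--Thorin theorem they are uniformly bounded in $\cH$. This contradicts Theorem~\ref{thm:main}.
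\end{proof}

\section{A single singular junction and bases with parentheses}\label{sec:par}

Let $(g_k)$ be a complete minimal sequence of root functions and let $N_1<N_2<\cdots$. Let $P_m$ be the projection onto the span of $g_1,\dots,g_{N_m}$ along the closed span of the other $g_k$, and put $P_0=0$. We say that \eqref{eq:sp} has a \emph{basis with parentheses} if $(g_k)$ and $(N_m)$ can be chosen so that $P_m\to I$ strongly. It is a \emph{Riesz basis with parentheses} if, in addition, $\sum_m\|(P_m-P_{m-1})f\|^2$ is equivalent to $\|f\|^2$.

\subsection{A sufficient condition}
The next proof uses the blocking technique of Johnson and Zippin \cite{JZ}.

\begin{lemma}\label{lem:block}
If $\liminf_{y\to\infty}\max_v\kappa_v(y)<\infty$, then \eqref{eq:sp} has a Riesz basis with parentheses.
\end{lemma}

\begin{proof}
By \eqref{eq:res} and Lemma~\ref{lem:E}, the projections $P_m=E_{y_m}$ are uniformly bounded for some sequence $y_m\uparrow\infty$. By completeness, $P_m$ and $P_m^*=JP_mJ$ tend to $I$ strongly. They have finite rank, so after passing to a subsequence $\|(I-P_{l-1}^*)P_m\|\le2^{-l}$ for $m\le l-2$.

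Let $Q_m=P_m-P_{m-1}$ and $h_m\in\ran Q_m$. Then $|(h_m,h_l)|\le2^{-l}\|h_m\|\|h_l\|$ for $m\le l-2$. Hence $\|\sum h_m\|^2\lesssim\sum\|h_m\|^2$, and in particular $\|f\|^2\lesssim\sum\|Q_mf\|^2$. The opposite estimate follows from
\[
\sum_{m\le N}\|Q_mf\|^2=\Bigl[f,\sum_{m\le N}Q_mJQ_mf\Bigr]\lesssim\|f\|\Bigl(\sum_{m\le N}\|Q_mf\|^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The spectral measure at a flat junction}
Let $v$ be flat and put $W(y)=I_1(x(y))=1/(y\,x(y))$. By Lemma~\ref{lem:scale}, $M_e(\I y)\sim\I yW(y)$ for $e\in v$. In view of \eqref{eq:ReM} and \eqref{eq:ImM},
\[
\int\frac{s^2\,d\nu_e(s)}{s^2+y^2}\sim W(y),\qquad\int\frac{sy\,d\nu_e(s)}{s^2+y^2}=o(W(y)).
\]
The function $s^2/(s+y)^2$ and the indicators of $[y,\infty)$ and $[y/2,\infty)$ differ from the first integrand by at most a constant times the second. Therefore
\begin{equation}\label{eq:W}
m_e(y)\sim\nu_e([y,\infty))\sim\nu_e([y/2,\infty))\sim W(y).
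\end{equation}
Fix $\delta\in(0,1)$. For large real $j$ define $y_j$ by $W(y_j)=W_j:=(1+\delta)^{-j}$.

\begin{lemma}\label{lem:mass}
We have $W_j\,\sigma_v((y_j,y_{j+1}])\to\infty$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $y'=y_{j+1/3}$ and $y''=y_{j+2/3}$. By \eqref{eq:W}, for large $j$ each of the intervals $[y_j,y']$, $[y',y''/2]$, $[y'',y_{j+1}]$ has $\nu_1$-measure $\gtrsim W_j$. Let $\kappa=\inf_{y\ge y_j}\kappa_v(y)$, which tends to infinity with $j$. From \eqref{eq:Phi}, \eqref{eq:ReM} and the second interval we get
\[
\int_{y'}^{y''}\Phi_v(\tau)\,d\tau\gtrsim\frac{\kappa^2}{W_j^2}\int\!\!\int_{y'}^{y''}\frac{s\,d\tau}{s^2+\tau^2}\,d\nu_1(s)\gtrsim\frac{\kappa^2}{W_j}.
\]
On the other hand, $\int_{y'}^{y''}\lambda(\lambda^2+\tau^2)^{-1}d\tau\le\min\{\lambda/y',\pi/2,y''/\lambda\}$, so
\[
\int_{y'}^{y''}\Phi_v(\tau)\,d\tau\le\frac{2y_j^2}{y'}\Phi_v(y_j)+\frac\pi2\sigma_v((y_j,y_{j+1}])+2y''\Phi_v(y_{j+1}).
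\]
The first and the third interval give $\re M_1(\I y_j)\gtrsim y_j^2W_j/y'$ and $\re M_1(\I y_{j+1})\gtrsim y''W_j$. By \eqref{eq:Phi}, the two outer terms are therefore $O(1/W_j)$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:par}
In the setting of Theorem~{\rm\ref{thm:main}} assume that at most one junction is singular. The following are equivalent:
\begin{enumerate}
\item[(i)] problem \eqref{eq:sp} has a basis with parentheses;
\item[(ii)] problem \eqref{eq:sp} has a Riesz basis with parentheses;
\item[(iii)] no junction is flat.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:scale} and~\ref{lem:block} give (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Suppose that (i) holds and that $v$ is flat. Choose $K\ge1$ with $\|P_m\|,\|I-P_m\|\le K$ for all $m$, and take $\delta=(8K)^{-2}$ above. Let $P$ be one of the $P_m$. Below, $j$ is an integer, and $o(\cdot)$ refers to $j\to\infty$, uniformly in $m$.

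Both $P$ and $JP^*J$ commute with the Riesz projection of each eigenvalue with $|\lambda|>\Lambda_0$. Equip its eigenspace with the norm $|[g,g]|^{1/2}$. The squared norm of $P$ on this space is an eigenvalue of $JP^*JP$, so it is at most $K^2$. The same holds for $I-P$. The eigenspace contains a unit vector $g$ with $|g(v)|^2=\sum_{\lambda_k=\lambda}|f_k(v)|^2$. Normalizing $Pg$ or $(I-P)g$, we obtain an eigenfunction $g_\lambda$ in $\ran P$ or in $\ker P$ with
\[
|[g_\lambda,g_\lambda]|=1,\qquad|g_\lambda(v)|^2\ge\frac1{4K^2}\sum_{\lambda_k=\lambda}|f_k(v)|^2 .
\]
Divide the eigenvalues with $y_j<|\lambda|\le y_{j+1}$ into four classes, according to their sign and to whether $g_\lambda$ lies in $\ran P$ or in $\ker P$. By Lemma~\ref{lem:mass} we can pick a class $A_j$ such that $\alpha_j=\sum_{A_j}|g_\lambda(v)|^2$ satisfies $1/\alpha_j=o(W_j)$. Put
\[
F_j=\frac1{\alpha_j}\sum_{\lambda\in A_j}\overline{g_\lambda(v)}\,g_\lambda .
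\]
Then $F_j$ lies in $\ran P$ or in $\ker P$, and
\[
F_j(v)=1,\qquad[F_j,F_j]=o(W_j),\qquad\gt[F_j]=o(y_{j+1}W_{j+1})=o\bigl(1/x(y_{j+1})\bigr).
\]

Say the eigenvalues in $A_j$ are positive, and decompose $F_j^-$ by \eqref{eq:h}. The end in $v\cap\cE$ contributes a convex combination of the $u_e(\lambda)$, $\lambda\in A_j$. Its squared norm is at most $m_e(y_j)\sim W_j$. All other ends belong to vertices $w$ with bounded $\kappa_w$, so by Lemma~\ref{lem:hardy} their contributions have norm $O(\alpha_j^{-1/2})$. Hence, by \eqref{eq:minus},
\[
\|F_j\|^2\le(2+o(1))W_j .
\]
The same bound holds if the eigenvalues are negative.

Let $\chi$ equal $c_e$ on the part of $\Delta_e$ within distance $|c_e|^2x(y_{j+2})$ of $x_e$, for both $e\in v$, and let it vanish elsewhere. Then $\|\chi\|^2\sim2W_{j+2}$. Let $F$ be $F_j$ or $F_{j+1}$. Since $\int|F'|^2\lesssim\gt[F]$, we have $F-\chi=o(1)$ uniformly on the set where $\chi\ne0$. Consequently
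\[
\|F-\chi\|^2=\|F\|^2-(1+o(1))\|\chi\|^2\le\bigl(2\delta+\delta^2+o(1)\bigr)\|\chi\|^2\le4\delta\|\chi\|^2
\]
for $j\ge j_0$, where $j_0$ does not depend on $m$.

Choose $m$ so large that $\ran P$ contains all root subspaces with $|\lambda|\le y_{j_0+1}$. Then $F_{j_0}\in\ran P$, while $F_j\in\ker P$ for large $j$. So there is $j\ge j_0$ with $F_j=P(F_j-F_{j+1})$. This gives $1-2\sqrt\delta\le4K\sqrt\delta$, contrary to the choice of $\delta$.
\end{proof}

In Parfenov's setting, Theorems~\ref{thm:main} and~\ref{thm:par} take the following form.

\begin{corollary}\label{cor:odd}
Let $r\in L^1[-1,1]$ be odd with $xr(x)>0$ a.e., let the boundary conditions be separated, and put $I(x)=\int_0^xr\,dt$.
\begin{enumerate}
\item[(i)] If $I$ is positively increasing, there is a Riesz basis of root functions.
\item[(ii)] If $I$ varies slowly, there is no basis with parentheses.
\item[(iii)] In all other cases there is a Riesz basis with parentheses, but no Schauder basis of root functions.
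\end{enumerate}
\end{corollary}

\begin{example}\label{ex:log}
Take $q=0$, Dirichlet conditions and $r(x)=x^{-1}(1-\log|x|)^{-2}$, as in \cite[Example~3.17]{CFK}. Here $I(x)=(1-\log x)^{-1}$ varies slowly, so there is no basis with parentheses. Nevertheless the norms of the eigenprojections tend to~$1$.

Indeed, let $f$ be a real eigenfunction with $\lambda>0$. Since $r$ decreases on $(0,1/\e)$, the function $f^2+f'^2/(\lambda r)$ is nondecreasing there, and so it is at least $f(0)^2$. Multiplying by $r$ and integrating, we obtain $\frac12f(0)^2\le2[f,f]+\|f^-\|^2$. Formula \eqref{eq:M} for $\Delta=[-1,0]$ gives $\|f^-\|^2=o(f(0)^2)$ as $\lambda\to\infty$. Hence the norm $\|f\|^2/[f,f]$ of the eigenprojection tends to $1$. Negative eigenvalues are handled by symmetry.
\end{example}

\begin{example}
Let $t_k=1/k!$. Let $r$ be odd, with $r=1$ on the intervals $[t_k/2,t_k]$, $k\ge3$, and $r(x)=x^2$ elsewhere in $(0,1)$. Then $I(t_k)\sim I(t_{k-1}/2)\sim t_k/2$. Since $t_{k-1}/t_k\to\infty$ and $I(t_k/2)/I(t_k)\to0$, the function $I$ is neither positively increasing nor slowly varying. So case (iii) of Corollary~\ref{cor:odd} occurs.
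\end{example}

\section{Infinitely many turning points and a conditional basis}\label{sec:inf}

In this section we consider
\begin{equation}\label{eq:dir}
-f''=\lambda rf\quad\text{on}\quad[0,1],\qquad f(0)=f(1)=0,
\end{equation}
with any real $r\in L^1[0,1]$ such that $r\ne0$ a.e. Here $\gt[f]=\int|f'|^2$, and $L^{-1}$ is compact, injective and self-adjoint in $(H_0^1,\gt)$. So the eigenvalues are real and simple, and Subsection~\ref{ss:op} remains valid with $\Lambda_0=0$ and $\cH_1=\cH$. The letter $C$ will denote absolute constants.

\subsection{A problem with finitely many point masses}
Given points $0<\xi_1<\dots<\xi_p<b$ and real numbers $w_i\ne0$, consider
\begin{equation}\label{eq:string}
-\phi''=\mu\sum_iw_i\phi(\xi_i)\delta_{\xi_i},\qquad\phi(0)=\phi(b)=0 .
\end{equation}
This problem has $p$ simple real eigenvalues $\mu_j$ with real piecewise linear eigenfunctions $\phi_j$. We normalize them by $\sum_iw_i\phi_j(\xi_i)^2=\sgn\mu_j$, and we give their span the norm $(\sum_i|w_i||\phi(\xi_i)|^2)^{1/2}$.

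\begin{lemma}\label{lem:string}
For all $m,b>0$ there is a problem \eqref{eq:string} such that
\begin{enumerate}
\item[(i)] $\|\phi_j\|\le C$ for all $j$;
\item[(ii)] the operator $\phi_j\mapsto1_{\{|\mu_j|\le y\}}\phi_j$ has norm at most $C$ for every $y$;
\item[(iii)] the operator $\phi_j\mapsto(\mu_j-\I)^{-1}\phi_j$ has norm at least $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to obtain (i)--(iii) in Euclidean space for a problem $Au=\mu Ju$, where $J$ is diagonal with entries $\pm1$ and $A$ is positive definite and tridiagonal with all $A_{i,i+1}<0$. Indeed, $A^{-1}$ then has positive entries, and so has $h=A^{-1}(1,0,\dots,0,1)^\top$. For $u_i=h_i\phi(\xi_i)$,
\[
(Au,u)=h_1|\phi(\xi_1)|^2+\sum_{i<p}|A_{i,i+1}|h_ih_{i+1}|\phi(\xi_{i+1})-\phi(\xi_i)|^2+h_p|\phi(\xi_p)|^2 .
\]
This equals $\int|\phi'|^2$ if the distances between consecutive nodes are the reciprocals of these coefficients. Take $w_i=J_{ii}h_i^2$. A dilation, with the reciprocal scaling of the $w_i$, adjusts the length to $b$.

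\emph{The matrices.} Fix $N$ with $2\sqrt N>2m+1$ and $N\ge2$. For $1\le j\le N$ let $\omega_j=2\sqrt{N/j}$, define $c_j,s_j>0$ by $c_j\pm s_j=\omega_j^{\pm1/2}$, and put
\[
A_j=\begin{pmatrix}c_j^2+s_j^2&-2c_js_j\\-2c_js_j&c_j^2+s_j^2\end{pmatrix},\quad
J_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
v_j^+=\begin{pmatrix}c_j\\s_j\end{pmatrix},\quad v_j^-=\begin{pmatrix}s_j\\c_j\end{pmatrix}.
\]
Then $A_jv_j^\pm=\pm J_jv_j^\pm$, $(J_jv_j^\pm,v_j^\pm)=\pm1$ and
\begin{equation}\label{eq:norm}
\|\alpha v_j^++\beta v_j^-\|^2=\tfrac12\omega_j|\alpha+\beta|^2+\tfrac12\omega_j^{-1}|\alpha-\beta|^2 .
\end{equation}
Let $A^0=\bigoplus A_j$ and $J^0=\bigoplus J_j$ act on vectors $x=(x_{j,1},x_{j,2})_{j\le N}$. Since $s_j/c_j$ decreases strictly, for $j<N$ there are $\beta_j>0$ and $d_j>1$ with
\[
\beta_j^2s_jc_{j+1}=d_j+1,\qquad\beta_j^2c_js_{j+1}=d_j-1 .
\]
Put $(Bx)_j=\beta_j(x_{j,2}+x_{j+1,1})$, $D=\diag(d_j)$ and $Q_\pm=G-B^\top(D\pm1)^{-1}B$. Here $G$ is a real symmetric matrix, block diagonal like $A^0$, chosen so that $(Q_\pm v_j^\pm,v_j^\pm)=0$ for all $j$ and both signs. This is possible since $v_j^+,v_j^-$ are independent. By the choice of $\beta_j$ and $d_j$,
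\begin{equation}\label{eq:free}
(Q_\pm v_j^\pm,v_l^\pm)=-\delta_{|j-l|,1}.
\end{equation}
For small $\varepsilon>0$ define
\[
A=\begin{pmatrix}A^0+\varepsilon^2G&-\varepsilon B^\top\\-\varepsilon B&D\end{pmatrix},\qquad
J=\begin{pmatrix}J^0&0\\0&-I\end{pmatrix}.
\]
If the $j$-th of the $N-1$ new coordinates is placed between $x_{j,2}$ and $x_{j+1,1}$, then $A$ has the required form.

\emph{The eigenvectors.} For $1\le k\le N$ let
\[
\theta_k=2\cos\frac{\pi k}{N+1},\qquad z^k_j=\sqrt{\frac2{N+1}}\sin\frac{\pi jk}{N+1},\qquad x_k^\pm=\sum_jz_j^kv_j^\pm .
\]
By \eqref{eq:free}, $(Q_\pm\pm\theta_kJ^0)x_k^\pm$ is orthogonal to all $v_l^\pm$, that is, to $\ker(A^0\mp J^0)$. So it equals $-(A^0\mp J^0)x'$ for some $x'$. The vector
\[
u=\bigl(x_k^\pm+\varepsilon^2x',\ \varepsilon(D\pm1)^{-1}Bx_k^\pm\bigr)
\]
satisfies $Au=\pm(1-\varepsilon^2\theta_k)Ju+O(\varepsilon^3)$ as $\varepsilon\to0$.

The matrix $JA$ is self-adjoint for the inner product $(A\cdot,\cdot)$, which stays uniformly equivalent to the Euclidean one as $\varepsilon\to0$. It has $N$ eigenvalues near each of $\pm1$, and the others tend to the numbers $-d_j<-1$. Since the $\theta_k$ are distinct, the former are $\pm(1-\varepsilon^2\theta_k)+O(\varepsilon^3)$, and their normalized eigenvectors tend to $(x_k^\pm,0)$ after a choice of sign. Eigenvectors are mutually $J$-orthogonal. Hence, along a sequence $\varepsilon\to0$, the remaining ones tend to an orthonormal basis of the space of the new coordinates.

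\emph{The estimates.} It is enough to check (i)--(iii) in this limit. By \eqref{eq:norm}, $\|x_k^\pm\|^2\le\frac2{N+1}\sum\omega_j\le8$, which gives (i). The matrix $(J_1A_1-\I)^{-1}=\frac12(J_1A_1+\I)$ has norm at least $(\omega_1-1)/2>m$, which gives (iii).

For (ii), note that the moduli of the first $2N$ eigenvalues come in pairs, ordered by $k$. In view of (i) and \eqref{eq:norm}, we only need to bound the orthogonal projection $P$ onto the span of $z^1,\dots,z^k$ in $\ell^2$ with the weights $j^{\pm1/2}$. Summing cosines gives $|P_{jl}|\le2/|j-l|$ for $j\ne l$. Therefore
\[
|(j/l)^{1/4}P_{jl}-P_{jl}|\le2\,l^{-1/4}\max\{j,l\}^{-3/4}.
\]
The kernel on the right is bounded on $\ell^2$ by Schur's test with the sequence $j^{-1/2}$. This settles the weight $j^{1/2}$, and the other one follows by duality.
\end{proof}

\subsection{An estimate near a heavy negative interval}

\begin{lemma}\label{lem:box}
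Let $B$ be an interval of length $\eta\le\ell$, let $U\subset[0,1]$ be its $\ell$-neighborhood, and let $w>0$. Assume that $r=-w/\eta$ on $B$ and $0<r\le w/(24\ell)$ on $U\setminus B$. If $yw\ell\ge1$ and $f=R(\I y)h$, then
\[
y\int_B|f|^2|r|\le C\Bigl(\int_U|f'|^2+\frac1y\int_U|h|^2|r|\Bigr).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $X$ and the two terms in the bracket by $Z$ and $Z'$. Put $d=\max\{(yw)^{-1},(\eta/(yw))^{1/2}\}$, so that $d\le\ell$ and $ywd^2\le\ell$. Let $\zeta$ equal $1$ on $B$ and decrease linearly to $0$ at distance $d$ from $B$. We have
\[
\max_B|f|^2\le\frac1\eta\int_B|f|^2+2\Bigl(Z\int_B|f|^2\Bigr)^{1/2}\le2d(X+Z).
\]
Hence $|f|^2\le6d(X+Z)$ on the support of $\zeta$, and $y\int_{U\setminus B}\zeta|f|^2r\le\frac12(X+Z)$. The imaginary part of $\gt(f,\zeta f)-\I y[f,\zeta f]=[h,\zeta f]$ now gives
\[
X\le\tfrac12(X+Z)+\bigl(12Z(X+Z)\bigr)^{1/2}+\bigl(\tfrac32Z'(X+Z)\bigr)^{1/2},
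\]
and the claim follows.
\end{proof}

\subsection{The construction of the weight}

\begin{theorem}\label{thm:cond}
There is a weight $r$ with $0<|r|\le1$, taking the form of a step function on $[\varepsilon,1]$ for each $\varepsilon>0$, such that the eigenfunctions of \eqref{eq:dir}, ordered by nondecreasing $|\lambda|$, form a Schauder basis of $L^2_{|r|}[0,1]$, while \eqref{eq:dir} does not have the Riesz basis property.
\end{theorem}

\begin{proof}
\emph{Step 1: the weight.} Let $b_1=1$. At stage $m$ take the problem from Lemma~\ref{lem:string} with this $m$ and $b=b_m$. Put $b_{m+1}=\xi_1/2$, and let $3\ell$ be the least distance between the points $b_{m+1},\xi_1,\dots,\xi_p,b_m$. Fix $\Gamma_m\ge2+\sum|w_i|$ with $\Gamma_m\ell\min|w_i|\ge1$. For a large number $\Lambda=\Lambda_m$ let $B_i$ be the interval of length $\Lambda^{-1/2}$ centered at $\xi_i$, and define
\[
r=w_i\Lambda^{-1/2}\ \text{ on }B_i,\qquad r=\Lambda^{-2}\ \text{ on the rest of }(b_{m+1},b_m].
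\]
We require $\Lambda_m\ge\Gamma_m^4$ and, if $m>1$, $\Lambda_m\ge2\Gamma_m\Lambda_{m-1}^2$. Then $|r|\le1$, the intervals $Y_m=[\Lambda_m/\Gamma_m,\Lambda_m\Gamma_m]$ are disjoint and increasing, and
\begin{equation}\label{eq:light}
\int_0^{b_{m+1}}|r|\le\Lambda_m^{-2},\qquad\int_0^{b_m}|r|\le\Gamma_m/\Lambda_m .
\end{equation}
We also take $\Lambda_m$ so large that Lemma~\ref{lem:box}, with $w=|w_i|/\Lambda_m$, applies to each negative $B_i$ for all $y\ge\Lambda_m\Gamma_m$. The corresponding neighborhoods $U$ do not overlap.

In what follows, $o(\cdot)$ and $O(\cdot)$ refer to $\Lambda=\Lambda_m\to\infty$ with all previous choices fixed. They are uniform in $y\in Y_m$ and in all later choices, which enter only through \eqref{eq:light}. So the $\Lambda_m$ can be fixed one after another.

\emph{Step 2: an a priori estimate.} Let $y>0$ and $f=R(\I y)h$. From $\gt[f]-\I y[f,f]=[h,f]$ and \eqref{eq:minus} we get
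\begin{equation}\label{eq:energy}
\gt[f]\le\|h\|\|f\|,\qquad y\|f\|^2\le\|h\|\|f\|+2y\|f^-\|^2 .
\end{equation}
Suppose that $y$ lies below $Y_m$ and above all earlier $Y_l$. Use Lemma~\ref{lem:box} on $(b_m,1)$, and use $|f|^2\le\gt[f]$ with \eqref{eq:light} on $(0,b_m)$. This gives $y\|f^-\|^2\le C(\gt[f]+\|h\|^2/y)$, and so $y\|f\|\le C\|h\|$. By \eqref{eq:E},
\begin{equation}\label{eq:good}
\|E_y\|\le C\qquad\text{for }y\notin\textstyle\bigcup_mY_m .
\end{equation}
From now on let $y\in Y_m$. Let $\Pi$ be the orthogonal projection onto the span of the indicators of the intervals $B_i$ of stage $m$. It commutes with $J$. We have
\[
y\sum_i\int_{B_i}|f-\Pi f|^2|r|\le\Gamma_m^2\Lambda^{-1/2}\gt[f]\le\gt[f].
\]
Treating $(b_m,1)$ and $(0,b_{m+1})$ as before, we obtain
\begin{equation}\label{eq:apriori}
y\|f\|\le C(\|h\|+y\|\Pi f\|).
\end{equation}

\emph{Step 3: approximate eigenfunctions.} Put $p_j=\Lambda^{1/2}\sum_i\phi_j(\xi_i)1_{B_i}$. The map $\phi_j\mapsto p_j$ is an isometry onto $\ran\Pi$, and $[p_j,p_l]=\delta_{jl}\sgn\mu_j$. Extend $\phi_j$ by zero to $[0,1]$. Then $\|\Lambda^{1/2}\phi_j-p_j\|=o(1)$. By \eqref{eq:string},
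\[
[h+\I yf,\phi_j]=\gt(f,\phi_j)=\mu_j\sum_iw_i\phi_j(\xi_i)f(\xi_i)+\phi_j'(b_m-)f(b_m).
\]
Let $Z=\|h\|+\Lambda\|f\|$, so that $\Lambda\gt[f]\le Z^2$ by \eqref{eq:energy}. Then $f(\xi_i)$ differs from the mean of $f$ over $B_i$ by $o(\Lambda^{-1/2}Z)$. If $m=1$, then $f(b_m)=0$. Otherwise $r$ is a fixed positive constant just to the right of $b_m$, and so
\[
|f(b_m)|^2=O\bigl(\|f\|^2+\|f\|\,\gt[f]^{1/2}\bigr)=o(Z^2/\Lambda).
\]
Multiplying the previous identity by $\Lambda^{1/2}$, we arrive at
\begin{equation}\label{eq:quasi}
(\Lambda\mu_j-\I y)[f,p_j]=[h,p_j]+o(Z).
\end{equation}
Hence $y\|\Pi f\|=O(\|\Pi h\|)+o(Z)$. Together with \eqref{eq:apriori} this gives, for large $\Lambda$,
\begin{equation}\label{eq:Rb}
y\|R(\I y)\|=O(1),\qquad y\|R(\I y)(I-\Pi)\|\le C .
\end{equation}
In particular $Z=O(\|h\|)$. Since $[f,p_j]=[h,\overline{R(\I y)p_j}]$, formula \eqref{eq:quasi} now says that
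\begin{equation}\label{eq:Rp}
\|R(\I y)p_j-(\Lambda\mu_j-\I y)^{-1}p_j\|=o(1/\Lambda).
\end{equation}
By Lemma~\ref{lem:string}(iii), $\Lambda_m\|R(\I\Lambda_m)\|\ge m-1$ if $\Lambda_m$ is large. This excludes the Riesz basis property.

\emph{Step 4: the partial sums.} Let $3\gamma$ be the least distance between the $\mu_j$. Call $j$ \emph{exceptional} if $\bigl|\Lambda|\mu_j|-y\bigr|<\gamma\Lambda$. For each $y$ there are at most two such indices. We claim that for all other $j$
\begin{equation}\label{eq:Ep}
\|E_yp_j-1_{\{\Lambda|\mu_j|\le y\}}p_j\|=o(1).
\end{equation}
Put $\lambda_*=\Lambda\mu_j$ and $p'=(\lambda_*-\I y)R(\I y)p_j$. By \eqref{eq:Rp}, $\|p'-p_j\|=o(1)$, and
\[
\rho=(L-\lambda_*)p'=(\lambda_*-\I y)(p_j-p')
\]
has norm $o(\Lambda)$. According as $|\lambda_*|<y$ or $|\lambda_*|>y$, write
\begin{align*}
(I-E_y)p'&=\sum_{\lambda_k\notin\Omega}\frac1{\lambda_k-\lambda_*}\,\epsilon_k[\rho,f_k]f_k,\\
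E_yp'&=-\frac{E_y\rho}{\lambda_*}+\sum_{\lambda_k\in\Omega}\frac{\lambda_k}{\lambda_*(\lambda_k-\lambda_*)}\,\epsilon_k[\rho,f_k]f_k .
\end{align*}
The fractions in both sums are $O\bigl(|\lambda_k|/(\lambda_k^2+y^2)\bigr)$. Pair the sums with an arbitrary vector, and use the Cauchy--Schwarz inequality and the identity in \eqref{eq:E}. This shows that their norms are $O(\|R(\I y)\|\|\rho\|)=o(1)$. Also $\|E_y\|=O(1)$ by \eqref{eq:E} and \eqref{eq:Rb}. So \eqref{eq:Ep} holds.

Write any $g\in\cH$ as $g'+g''$, where $g''$ is a combination of the non-exceptional $p_j$ and
\[
g'=(I-\Pi)g+\sum_{j\ \rm exceptional}\sgn(\mu_j)[g,p_j]p_j .
\]
By Lemma~\ref{lem:string}(i), $\|g'\|+\|g''\|\le C\|g\|$. Let $\Lambda$ be large. Then \eqref{eq:Ep} and Lemma~\ref{lem:string}(ii) give $\|E_yg''\|\le C\|g\|$. Further, \eqref{eq:Rb} and \eqref{eq:Rp} give $y\|R(\I y)g'\|\le C\|g\|$, so $|[E_yg',g']|\le C\|g\|^2$ by \eqref{eq:E}. Therefore
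\[
|[E_yg,g]|\le|[E_yg',g']|+2|[E_yg'',g']|+|[E_yg'',g'']|\le C\|g\|^2 .
\]
Together with \eqref{eq:good} this shows that $\sup_{y>0}\|E_y\|<\infty$. Every partial sum operator of the ordered system is one of the $E_y$, and the system is complete. Hence it is a Schauder basis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} K.~I.~Babenko, \emph{On conjugate functions}, Dokl. Akad. Nauk SSSR \textbf{62} (1948), 157--160.

\bibitem{B} R.~Beals, \emph{Indefinite Sturm-Liouville problems and half-range completeness}, J. Differential Equations \textbf{56} (1985), 391--407.

\bibitem{Bz} C.~Bennewitz, \emph{Spectral asymptotics for Sturm-Liouville equations}, Proc. London Math. Soc. \textbf{59} (1989), 294--338.

\bibitem{CDT} B.~\'Curgus, V.~Derkach, C.~Trunk, \emph{Indefinite Sturm-Liouville operators in polar form}, Integr. Equ. Oper. Theory \textbf{96} (2024), Paper No.~2.

\bibitem{CFK} B.~\'Curgus, A.~Fleige, A.~Kostenko, \emph{The Riesz basis property of an indefinite Sturm-Liouville problem with non-separated boundary conditions}, Integr. Equ. Oper. Theory \textbf{77} (2013), 533--557.

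\bibitem{CL} B.~\'Curgus, H.~Langer, \emph{A Krein space approach to symmetric ordinary differential operators with an indefinite weight function}, J. Differential Equations \textbf{79} (1989), 31--61.

\bibitem{JZ} W.~B.~Johnson, M.~Zippin, \emph{On subspaces of quotients of $(\sum G_n)_{l_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. \textbf{13} (1972), 311--316.

\bibitem{KK} I.~M.~Karabash, A.~S.~Kostenko, \emph{Indefinite Sturm-Liouville operators with the singular critical point zero}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{138} (2008), 801--820.

\bibitem{K} A.~Kostenko, \emph{On a necessary aspect for the Riesz basis property for indefinite Sturm-Liouville problems}, Math. Nachr. \textbf{287} (2014), 1710--1732.

\bibitem{M} B.~Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem{P} A.~I.~Parfenov, \emph{On an embedding criterion for interpolation spaces and application to indefinite spectral problems}, Sibirsk. Mat. Zh. \textbf{44} (2003), 810--819.

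\bibitem{Py} S.~G.~Pyatkov, \emph{Some properties of eigenfunctions and associated functions of indefinite Sturm-Liouville problems}, in: Nonclassical Problems of Mathematical Physics, Sobolev Institute of Mathematics, Novosibirsk, 2005, 240--251.

\bibitem{V} H.~Volkmer, \emph{Sturm-Liouville problems with indefinite weights and Everitt's inequality}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{126} (1996), 1097--1112.

\end{thebibliography}

\end{document}
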